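\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\sub}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\mz}{\mathfrak{mz}}
\newcommand{\addM}{\mathrm{add}(\mathcal{M})}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cat}{{}^{\frown}}
\def\epsilon{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{problem}[theo]{Problem}

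\numberwithin{equation}{section}

\title[The optimal cardinal for $\ell^1$-sums with property (K)]{The optimal cardinal for $\ell^1$-sums of Banach spaces with property (K)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46B26, 46B50, 03E17, 03E35}

\keywords{Property (K), Mackey topology, convex block subsequence, Grothendieck space, cardinal characteristic}

\begin{document}

\begin{abstract}
Avil\'es and Rodr\'iguez showed that an $\ell^1$-sum of fewer than $\fp$ Banach spaces with Kwapie\'n's property~(K) again has this property, and asked for the optimal cardinal, which was known to be at most~$\fb$. We prove that it equals a cardinal $\fk$ defined in terms of finitely supported functions on~$\N$. For reflexive, Grothendieck or strongly weakly compactly generated summands, the optimal cardinal is the least number $\mz$ of weakly null sequences to which Mazur's theorem cannot be applied simultaneously. We have $\fp\leq\fk\leq\mz\leq\fb$, and we show that each of the three inequalities is consistently strict.
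\end{abstract}

\maketitle

\section{Introduction}

Mazur's theorem turns a weakly null sequence into a norm null one by forming convex combinations of successive finite blocks of its terms. Countably many sequences can be handled with the same coefficients, but an arbitrary family of sequences cannot. This paper is about the cardinal at which such simultaneous constructions break down, both for Mazur's theorem and for the following dual form of it, introduced by Kwapie\'n (see~\cite{KP}). The Mackey topology $\mu(X^*,X)$ is that of uniform convergence on the weakly compact subsets of a Banach space~$X$.

\begin{defi}
We say that $X$ has {\em property~(K)} when a $\mu(X^*,X)$-null convex block subsequence can be extracted from each $w^*$-null sequence of~$X^*$.
\end{defi}

Schur spaces, Grothendieck spaces and the strongly weakly compactly generated (SWCG) spaces of~\cite{SW}, such as $L^1[0,1]$, have property~(K). Pe\l czy\'nski found that it is lost in the $\ell^1$-sum of $\fc$ copies of $L^1[0,1]$ (see~\cite{FJP}), and $\fb$ copies are already enough~\cite{FP}. In the positive direction, Frankiewicz and Plebanek~\cite{FP} treated $\ell^1$-sums of fewer than~$\fp$ spaces which are Grothendieck or of the form $L^1(\mu)$ with $\mu$ finite. Avil\'es and Rodr\'iguez \cite[Theorem~2.14]{AR} extended this to arbitrary summands with property~(K). They also obtained property~(K) for all spaces strongly generated by fewer than $\fp$ weakly compact sets \cite[Theorem~2.7]{AR}. The problem of finding the optimal cardinal for $\ell^1$-sums appears in \cite[Problem~2.17]{AR} and \cite[Problem~1.8]{R1}. Later work has dealt with a Ces\`aro version of the property, again with the bound~$\fp$~\cite{R2}, with quantitative versions~\cite{CKR} and with Lipschitz-free spaces~\cite{KK}. As far as we know, neither the lower bound $\fp$ nor the upper bound $\fb$ had been improved.

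Here we solve this problem. We define a combinatorial cardinal $\fk$ and prove that property~(K) passes to all $\ell^1$-sums of $\kappa$ spaces if and only if $\kappa<\fk$ (Theorem~\ref{theo:main}). Optimality rests on a construction of spaces with property~(K) having a prescribed supply of weakly null sequences (Theorem~\ref{theo:realization}). A second cardinal, $\mz$, is optimal for reflexive, Grothendieck or SWCG summands, and also for the theorem on strong generation (Theorem~\ref{theo:mz}). In ZFC,
$$
	\fp\leq\fk\leq\mz\leq\fb.
$$
Theorem~\ref{theo:models} shows that no two of these cardinals are provably equal. In terms of Banach spaces, each of the following statements is consistent:
\begin{itemize}
\item $\fp=\omega_1$, the continuum is as large as desired, and property~(K) passes to all $\ell^1$-sums of fewer than $\fc$ spaces.
\item $\fc>\omega_1$ and every $\ell^1$-sum of fewer than $\fc$ Grothendieck or SWCG spaces has property~(K), but some $\ell^1$-sum of $\omega_1$ spaces with property~(K) does not.
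\item $\fh=\addM=\fb=\omega_2$, and some $\ell^1$-sum of $\omega_1$ separable reflexive spaces fails property~(K).
\end{itemize}
Thus the problem has no ZFC answer among $\fp$, $\fh$, $\addM$ and~$\fb$.

\subsection*{Terminology}

Banach spaces are real, operators are linear and bounded, and $\N=\{1,2,\dots\}$. We identify $\ell^1$ with $c_0^*$, denote its usual basis by $(e_n^*)$, and put $a(B):=\sum_{i\in B}a(i)$ for $a\in\ell^1$ and $B\sub\N$. A space $Y$ is {\em Grothendieck} if $w^*$-null sequences in $Y^*$ are weakly null or, equivalently, if every operator $Y\to c_0$ is weakly compact. All spaces $\ell^\infty(\Gamma)$ are Grothendieck. A family $\cG$ of weakly compact sets {\em strongly generates} $X$ when each weakly compact subset of~$X$ is contained, for each $\epsilon>0$, in some $G+\epsilon B_X$ with $G\in\cG$. As in~\cite{AR}, $SG(X)$ is the smallest size of such a family; $X$ is SWCG when $SG(X)\leq\omega$.

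Let $\PP$ be the set of all sequences $\rho=(\rho_n)$ of finitely supported probability vectors in~$\ell^1$, with rational coordinates, such that $\max\supp\rho_n<\min\supp\rho_{n+1}$ for all~$n$. If $z=(z_i)$ is a sequence of vectors, we write
$$
	\rho_n\cdot z:=\sum_i\rho_n(i)z_i.
$$
The sequences $(\rho_n\cdot z)$ are the convex block subsequences of $z$ with rational coefficients. By a small perturbation, they suffice in the definition of property~(K). For $\sigma,\rho\in\PP$ we write $\sigma\leq\rho$ (resp. $\sigma\leq^*\rho$) if all (resp. all but finitely many) terms of $\sigma$ lie in the convex hull of the terms of~$\rho$. A set $D\sub\PP$ is {\em dense} if for each $\rho\in\PP$ it contains some $\sigma\leq\rho$, and {\em open} if $\sigma\leq^*\rho\in D$ implies $\sigma\in D$.

Our references for cardinal characteristics and forcing are \cite{BJ,Bl}. We recall that fewer than $\fp$ subsets of a countable set whose finite intersections are infinite always have an infinite pseudo-intersection. The cardinal $\fb$ is the smallest size of a subset of $\N^\N$ which is unbounded for eventual domination, $\fh$ is the smallest number of dense open subsets of $([\N]^\omega,\sub^*)$ with empty intersection, and $\addM$ is the additivity of the meager ideal.

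\section{Results}

We begin with the objects from which $\fk$ is defined.

\begin{defi}
A {\em test} is a sequence $f=(f_k)$ of functions $\N\to[-1,1]$ with finite, pairwise disjoint supports. We put $B_f:=\bigcup_k\supp f_k$ and $\|a\|_f:=\sup_k|\langle a,f_k\rangle|$ for $a\in\ell^1$. A set $\cF$ of tests is {\em admissible} if the open set
$$
	\cF^\perp:=\{\rho\in\PP:\ \|\rho_n\|_f\to0\mbox{ for every }f\in\cF\}
$$
is dense in~$\PP$.
\end{defi}

\begin{lem}\label{lem:AD}
Let $\cF$ be a set of tests such that $B_f\cap B_g$ is finite for all distinct $f,g\in\cF$. Then $\cF$ is admissible.
\end{lem}
\begin{proof}
Fix $\rho\in\PP$ and $j\in\N$. As long as some test $f\in\cF$ not yet chosen satisfies $\limsup_n\rho_n(B_f)>1/j$, choose it and pass to a subsequence on which $\rho_n(B_f)>1/j$ for all~$n$. Finitely many of the sets $B_f$ are pairwise disjoint outside a finite set, so the process stops after fewer than $j$ steps. Doing this for $j=1,2,\dots$ and diagonalizing, we may assume that $\|\rho_n\|_f\leq\rho_n(B_f)\to0$ for all $f\in\cF$ outside a countable set $\{f^1,f^2,\dots\}$.

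A finite set meets only finitely many supports of a given test. Hence, after one more passage to a subsequence, each $\supp f^i_k$ meets at most one of the sets $\supp\rho_n$ with $n\geq i$. Put $\sigma_m:=2^{-m}\sum_{2^m\leq n<2^{m+1}}\rho_n$. Then $\|\sigma_m\|_{f^i}\leq2^{-m}$ whenever $2^m\geq i$, and so $\sigma\in\cF^\perp$.
\end{proof}

In particular, singletons are admissible. Also, each $\rho\in\PP$ lies outside $\{f\}^\perp$ when $f_k$ is the characteristic function of $\supp\rho_k$. So the next definition makes sense.

\begin{defi}
The cardinal $\fk$ is the smallest size of a family $\{\cF_i\}_{i\in I}$ of admissible sets such that $\bigcap_{i\in I}\cF_i^\perp=\emptyset$.
\end{defi}

\begin{theo}\label{theo:main}
Every $\ell^1$-sum of fewer than $\fk$ Banach spaces with property~(K) has property~(K). There are $\fk$ Banach spaces with property~(K) whose $\ell^1$-sum fails it.
\end{theo}

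The proof needs some preparation. Part~(i) of the following fact is a consequence of the Eberlein--\v Smulian theorem (see \cite[Lemma~2.1]{KK}). For the other parts, see \cite[Remark~2.12 and Fact~2.13]{AR}.

\begin{fact}\label{fact:basic}
Let $X$ be a Banach space and $(x_n^*)$ a $w^*$-null sequence in~$X^*$.
\begin{enumerate}
\item[(i)] $(x_n^*)$ is $\mu(X^*,X)$-null if and only if $x_n^*(x_n)\to0$ for each weakly null sequence $(x_n)$ in~$X$.
\item[(ii)] If $(x_n^*)$ tends to $0$ uniformly on each member of a strongly generating family, then it is $\mu(X^*,X)$-null.
\item[(iii)] If $X=(\bigoplus_{i\in I}X_i)_{\ell^1}$, then the weakly compact sets supported on finitely many coordinates strongly generate~$X$. Hence $(x_n^*)$ is $\mu(X^*,X)$-null if and only if $(x_n^*|_{X_i})$ is $\mu(X_i^*,X_i)$-null for all $i\in I$.
\end{enumerate}
\end{fact}

Given an operator $T:X\to c_0$, let $\cF_T$ be the set of tests $f$ for which there is a weakly null sequence $(x_k)$ in $X$ with $\|Tx_k-f_k\|\to0$.

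\begin{lem}\label{lem:FT}
A sequence $\rho\in\PP$ belongs to $\cF_T^\perp$ if and only if $(T^*\rho_n)$ is $\mu(X^*,X)$-null. Consequently, $\cF_T$ is admissible if $X$ has property~(K).
\end{lem}
\begin{proof}
Suppose that $(T^*\rho_n)$ is $\mu(X^*,X)$-null and that $(x_k)$ witnesses $f\in\cF_T$. Given $N$, for large $n$ we have $\langle\rho_n,f_k\rangle=0$ for all $k<N$, and then
$$
	\|\rho_n\|_f\leq\sup_k|\langle T^*\rho_n,x_k\rangle|+\sup_{k\geq N}\|Tx_k-f_k\|.
$$
It follows that $\|\rho_n\|_f\to0$.

If $(T^*\rho_n)$ is not $\mu(X^*,X)$-null, Fact~\ref{fact:basic}(i) gives a weakly null sequence $(x_n)$ with $\langle\rho_n,Tx_n\rangle\not\to0$. We may assume that $\|Tx_n\|\leq1$. As $(Tx_n)$ is weakly null in~$c_0$, a gliding hump argument yields $n_1<n_2<\dots$ and a test $f$ such that $\|Tx_{n_k}-f_k\|\to0$ and $\inf_k|\langle\rho_{n_k},Tx_{n_k}\rangle|>0$. Then $f\in\cF_T$ and $\|\rho_n\|_f\not\to0$.

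For the last assertion, apply property~(K) to the $w^*$-null sequence $(T^*\rho_n)$, where $\rho\in\PP$ is arbitrary.
\end{proof}

The main step towards Theorem~\ref{theo:main} is a converse to this lemma.

\begin{theo}\label{theo:realization}
For every admissible set $\cF$ there are a Banach space $X$ with property~(K) and a surjective operator $T:X\to c_0$ such that $\|T\|\leq1$, $\ker T$ is Grothendieck and $\cF\sub\cF_T$.
\end{theo}

An $\ell^1$-sum of Hilbert spaces easily gives $\cF\sub\cF_T$, but its dual may contain many $w^*$-null sequences unrelated to~$T$. We shall remove them by enlarging the space $\omega_1$ times, while a geometric condition on the dual ball keeps the new weakly null sequences under control. The general scheme of repeated enlargements that preserve a quantitative condition is familiar from~\cite{BP}.

Fix an admissible set $\cF$ until Theorem~\ref{theo:realization} is proved. A sequence $(a_n)$ in $B_{\ell^1}$ is called {\em negligible} if it is $w^*$-null and $\|a_n\|_f\to0$ for all $f\in\cF$. By a {\em pair} $(X,T)$ we mean a Banach space together with a surjective operator $T:X\to c_0$ of norm at most~$1$. The pair is {\em flexible} if, for every negligible sequence $(a_n)$ and every non-empty relatively $w^*$-open set $W\sub B_{X^*}$, the following holds for all large enough~$n$:
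$$
	\mbox{there is }u\in X^*\mbox{ such that }u+T^*a_n\in W\mbox{ and }u-T^*a_n\in W.
$$

\begin{lem}\label{lem:flexK}
If $(X,T)$ is flexible and $\ker T$ is Grothendieck, then $X$ has property~(K).
\end{lem}
\begin{proof}
{\sc Step 1.} {\em Each $w^*$-null sequence $(a_n)$ in $B_{\ell^1}$ has a negligible convex block subsequence.} Suppose first that $a_n\geq0$. After passing to a subsequence, there are $t\in[0,1]$ and $\rho\in\PP$ with $\|a_n-t\rho_n\|\to0$. Take $\sigma\leq\rho$ in $\cF^\perp$. The coefficients which produce $\sigma$ from $\rho$ produce a negligible sequence from~$(a_n)$. In general, apply this to the positive parts $(a_n^+)$, and then to the corresponding convex block subsequence of the negative parts. This suffices because negligibility passes to convex block subsequences.

{\sc Step 2.} {\em If $(a_n)$ is negligible, then $(T^*a_n)$ is $\mu(X^*,X)$-null.} Let $(x_n)$ be weakly null in $X$ and let $\epsilon>0$. The $w^*$-closed sets
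$$
	C_N:=\{w\in B_{X^*}:\ |w(x_n)|\leq\epsilon\mbox{ for all }n\geq N\}
$$
cover $B_{X^*}$. By Baire's theorem, one of them contains a non-empty relatively $w^*$-open set~$W$. For large $n$, choose $u$ with $u\pm T^*a_n\in W$. Evaluating both functionals at $x_n$ and subtracting, we get $|\langle T^*a_n,x_n\rangle|\leq\epsilon$. Now use Fact~\ref{fact:basic}(i).

{\sc Step 3.} Let $(x_n^*)$ be $w^*$-null in $X^*$ and put $Y:=\ker T$. Since $Y$ is Grothendieck, Mazur's theorem lets us assume that $\|x_n^*|_Y\|\to0$. Since $T$ is onto, $Y^\perp=T^*(\ell^1)$, so there are $a_n\in\ell^1$ with $\|x_n^*-T^*a_n\|\to0$. Surjectivity also shows that $(a_n)$ is $w^*$-null. After rescaling it lies in $B_{\ell^1}$, and Steps 1 and~2 give a $\mu(X^*,X)$-null convex block subsequence of~$(x_n^*)$.
\end{proof}

\begin{lem}\label{lem:start}
There is a flexible pair $(X,T)$ with $\cF\sub\cF_T$.
\end{lem}
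\begin{proof}
Let $(d_m)$ be dense in $B_{c_0}$. Let $X$ be the $\ell^1$-sum of one copy of $\mathbb{R}$ for each $m\in\N$ and one copy $H_f$ of $\ell^2$ for each $f\in\cF$. Define $T$ by $t\mapsto td_m$ on the $m$th copy of~$\mathbb{R}$, and by $(t_k)\mapsto\sum_kt_kf_k$ on~$H_f$. Then $(X,T)$ is a pair, and the usual basis of $H_f$ witnesses that $f\in\cF_T$.

Let $(a_n)$ be negligible. The restrictions of $T^*a_n$ to any fixed summand tend to $0$ in norm, because $\langle a_n,d_m\rangle\to0$ and
$$
	\|T^*a_n|_{H_f}\|^2=\sum_k|\langle a_n,f_k\rangle|^2\leq\|a_n\|_f\,\|a_n\|_{\ell^1}.
$$
A non-empty relatively $w^*$-open set $W\sub B_{X^*}$ contains a set of the form
$$
	\{w\in B_{X^*}:\ |\langle w-v,x_j\rangle|<\epsilon\mbox{ for }j\leq l\},
$$
where $\|v\|<1$ and $x_1,\dots,x_l$ are supported on a finite set $J$ of summands. Let $u$ agree with $v$ on the summands in~$J$ and vanish on the others. The restriction of $u\pm T^*a_n$ to a summand outside $J$ has norm at most~$1$. For large $n$ the same is true of the summands in~$J$, and $u\pm T^*a_n\in W$.
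\end{proof}

We say that a pair $(X',T')$ {\em extends} $(X,T)$ if $X$ is isometrically a subspace of~$X'$, $T'|_X=T$, and the following condition holds:
\begin{enumerate}
\item[(E)] If $a\in\ell^1$ and $u\in X^*$ satisfy $\|u\pm T^*a\|\leq1$, then $u$ has an extension $u'\in(X')^*$ satisfying $\|u'\pm(T')^*a\|\leq1$.
\end{enumerate}

\begin{lem}\label{lem:step}
Every flexible pair $(X,T)$ has a flexible extension $(X',T')$ such that each operator $\ker T'\to c_0$ is weakly compact on $\ker T$.
\end{lem}
\begin{proof}
Put $Y:=\ker T$ and regard it as a subspace of $E:=\ell^\infty(B_{Y^*})$. For each $u\in B_{X^*}$ choose an extension $\hat u\in B_{E^*}$ of $u|_Y$. Let $\Sigma$ be the set of all sequences $s=(s_k)$ in $B_Y$, let $\Gamma:=\Sigma\times\omega_1$, and let $Z$ be the $\ell^1$-sum of $X$ and of copies $E_\gamma$ of~$E$, for $\gamma\in\Gamma$. Thus $B_{Z^*}=B_{X^*}\times(B_{E^*})^\Gamma$, and its $w^*$-topology is the product of the $w^*$-topologies. Let $D$ consist of all $(u,(g_\gamma))\in B_{Z^*}$ such that
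\begin{equation}\label{eqn:D}
	\sum_{\xi<\omega_1}|g_{s,\xi}(s_k)-u(s_k)|\leq k
	\quad\mbox{for all }s\in\Sigma\mbox{ and }k\in\N.
\end{equation}
The set $D$ is absolutely convex and $w^*$-compact. Let $X'$ be the Banach space obtained from the seminorm $z\mapsto\sup_{d\in D}|d(z)|$ on $Z$ by factoring out its kernel and completing. By the bipolar theorem, $(B_{(X')^*},w^*)$ is canonically identified with $(D,w^*)$.

{\sc Step 1.} {\em The extension.} For each $u\in B_{X^*}$, the point with first coordinate $u$ and all other coordinates equal to $\hat u$ is in~$D$. Hence $X$ embeds isometrically into~$X'$. The functionals $T^*a$ vanish on~$Y$, so adding one of them to $u$ does not affect~\eqref{eqn:D}. In particular, $(T^*a,0)\in D$ for all $a\in B_{\ell^1}$. Therefore $(x,(z_\gamma))\mapsto Tx$ induces an operator $T':X'\to c_0$ of norm at most~$1$ which extends~$T$, and $(T')^*a=(T^*a,0)$. If $\|u\pm T^*a\|\leq1$, then $\|u\|\leq1$ and $u':=(u,(\hat u)_{\gamma\in\Gamma})$ is as required in~(E).

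{\sc Step 2.} {\em Flexibility.} Let $(a_n)$ be negligible and let $W\sub D$ be non-empty and relatively open. Then $W$ contains a point $(v,(g_\gamma))\in tD$ for some $0<t<1$. There are a finite set $\Gamma_0\sub\Gamma$ and a relatively open neighborhood $W_0$ of $v$ in $B_{X^*}$ such that $W$ contains every point of $D$ whose first coordinate is in $W_0$ and whose $\gamma$th coordinate is $g_\gamma$ for all $\gamma\in\Gamma_0$. Consider the following conditions on $w\in B_{X^*}$:
\begin{equation}\label{eqn:finite}
	\sum_{\xi:\,(s,\xi)\in\Gamma_0}|g_{s,\xi}(s_k)-w(s_k)|\leq k
	\qquad(s\in\Sigma,\ k\in\N).
\end{equation}
They hold automatically when $k\geq2|\Gamma_0|$ or when $s$ does not occur in~$\Gamma_0$. Only finitely many conditions remain, and they hold with strict inequality at $w=v$. By shrinking $W_0$, we may thus assume that \eqref{eqn:finite} holds on all of~$W_0$.

For large $n$ there is $u\in X^*$ with $u\pm T^*a_n\in W_0$. Put $g'_\gamma:=g_\gamma$ for $\gamma\in\Gamma_0$ and $g'_\gamma:=\hat u$ otherwise. For the two points $(u\pm T^*a_n,(g'_\gamma))$, the terms of \eqref{eqn:D} indexed outside $\Gamma_0$ vanish. By~\eqref{eqn:finite}, both points lie in~$D$, and hence in~$W$.

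{\sc Step 3.} {\em Operators into $c_0$.} Let $R:\ker T'\to c_0$ have norm at most~$1$. Extend its $n$th coordinate functional to an element $(u_n,(g^n_\gamma))$ of~$D$. The image of $E_\gamma$ in $X'$ is contained in $\ker T'$, so $R_\gamma z:=(g^n_\gamma(z))_n$ defines an operator $R_\gamma:E\to c_0$. It is weakly compact because $E$ is Grothendieck.

Take any $s\in\Sigma$. By~\eqref{eqn:D}, for fixed $n$ and $k$ there are only countably many $\xi$ with $g^n_{s,\xi}(s_k)\neq u_n(s_k)$. Hence some $\xi<\omega_1$ satisfies $Rs_k=R_{s,\xi}s_k$ for every~$k$, and so $(Rs_k)$ has a weakly convergent subsequence. As $s$ was an arbitrary sequence in $B_Y$, the operator $R|_Y$ is weakly compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:realization}]
We construct an increasing chain of flexible pairs $(X_\alpha,T_\alpha)$, $\alpha\leq\omega_1$. We start with Lemma~\ref{lem:start} and use Lemma~\ref{lem:step} at successor steps. At a limit ordinal~$\beta$, let $X_\beta$ be the completion of $\bigcup_{\alpha<\beta}X_\alpha$ and let $T_\beta$ be the common extension of the previous operators.

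This pair extends each $(X_\alpha,T_\alpha)$ with $\alpha<\beta$. Indeed, a functional as in~(E) can be extended recursively along the chain, because at limit stages the two norm inequalities pass to the union and to its completion. To check flexibility, let $(a_n)$ be negligible and let $W\sub B_{X_\beta^*}$ be non-empty and relatively $w^*$-open. Since the union is dense in $X_\beta$, there are $\alpha<\beta$ and a non-empty relatively $w^*$-open set $W_0\sub B_{X_\alpha^*}$ such that
$$
	\{w\in B_{X_\beta^*}:\ w|_{X_\alpha}\in W_0\}\sub W.
$$
For large $n$ there is $u$ with $u\pm T_\alpha^*a_n\in W_0$, and (E) provides $u'$ with $u'\pm T_\beta^*a_n\in W$.

Put $(X,T):=(X_{\omega_1},T_{\omega_1})$. Then $X=\bigcup_{\alpha<\omega_1}X_\alpha$, so each sequence in $\ker T$ lies in some $\ker T_\alpha$ with $\alpha<\omega_1$. Every operator $\ker T\to c_0$ is weakly compact on $\ker T_\alpha$, since it is defined on $\ker T_{\alpha+1}$. Thus $\ker T$ is Grothendieck, and $X$ has property~(K) by Lemma~\ref{lem:flexK}. Finally, $\cF\sub\cF_{T_0}\sub\cF_T$.
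\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $X=(\bigoplus_{i\in I}X_i)_{\ell^1}$, where $|I|<\fk$ and each $X_i$ has property~(K). Given a $w^*$-null sequence $x^*=(x_n^*)$ in~$X^*$, define $T_i:X_i\to c_0$ by $T_ix:=(x_n^*(x))_n$. By Lemma~\ref{lem:FT} each $\cF_{T_i}$ is admissible, so there is $\rho\in\bigcap_i\cF_{T_i}^\perp$. Since $(\rho_n\cdot x^*)|_{X_i}=T_i^*\rho_n$, Lemma~\ref{lem:FT} and Fact~\ref{fact:basic}(iii) show that $(\rho_n\cdot x^*)$ is $\mu(X^*,X)$-null.

Conversely, take admissible sets $\cF_i$, $i<\fk$, with $\bigcap_i\cF_i^\perp=\emptyset$. Let $(X_i,T_i)$ be given by Theorem~\ref{theo:realization} for~$\cF_i$, and let $X$ be the $\ell^1$-sum of the spaces~$X_i$. The functionals $x_n^*:=(T_i^*e_n^*)_{i<\fk}$ form a $w^*$-null sequence $x^*$ in~$B_{X^*}$. If $(\rho_n\cdot x^*)$ were $\mu(X^*,X)$-null for some $\rho\in\PP$, we would have $\rho\in\cF_{T_i}^\perp\sub\cF_i^\perp$ for all~$i$. Hence $X$ fails property~(K).
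\end{proof}

We turn to the size of~$\fk$. The following lemma is the diagonal argument of Haydon, Levy and Odell~\cite{HLO}, as used in \cite[Lemma~2.10]{AR}. We recall its proof in our notation.

\begin{lem}\label{lem:HLO}
Fewer than $\fp$ dense open subsets of $\PP$ have non-empty intersection.
\end{lem}
\begin{proof}
Let the sets be $D_\alpha$, $\alpha<\kappa$. We build a $\leq^*$-decreasing sequence $(\rho^\alpha)_{\alpha\leq\kappa}$ with $\rho^{\alpha+1}\in D_\alpha$; then $\rho^\kappa$ lies in every~$D_\alpha$. At a limit ordinal $\beta\leq\kappa$, consider the rational convex hulls of the sets $\{\rho^\alpha_n:n\geq m\}$, for $\alpha<\beta$ and $m\in\N$. Their finite intersections are infinite, so they have an infinite pseudo-intersection. Let $\rho^\beta$ be a sequence of its elements with successive supports.
\end{proof}

For the classical examples of spaces with property~(K), the relevant cardinal comes directly from Mazur's theorem.

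\begin{defi}
The cardinal $\mz$ is the smallest size of a family $\{z^i\}_{i\in I}$ of weakly null sequences, each in some Banach space~$Z_i$, such that no $\rho\in\PP$ satisfies $\|\rho_n\cdot z^i\|\to0$ for all $i\in I$.
\end{defi}

\begin{theo}\label{theo:mz}
We have $\fp\leq\fk\leq\mz\leq\fb$. Moreover:
\begin{enumerate}
\item[(i)] Every Banach space $X$ with $SG(X)<\mz$ has property~(K).
\item[(ii)] Every $\ell^1$-sum of fewer than $\mz$ spaces, each of them Grothendieck or SWCG, has property~(K).
\item[(iii)] Some $\ell^1$-sum $X$ of $\mz$ separable reflexive spaces fails property~(K), and it satisfies $SG(X)=\mz$.
\end{enumerate}
\end{theo}
\begin{proof}
Lemma~\ref{lem:HLO} gives $\fp\leq\fk$. One partition of $\N$ into finite intervals {\em dominates} another if almost every interval of the first contains an interval of the second. By \cite[Theorem~2.10]{Bl}, there is a family of $\fb$ partitions not all dominated by a single one. To each member $(I_k)$ of this family associate the weakly null sequence $z$ in $\ell^2$ such that $z_i$ is the $k$th unit vector for $i\in I_k$. Given $\rho\in\PP$, take a partition $(J_n)$ with $\supp\rho_n\sub J_n$, and a member $(I_k)$ of the family which it does not dominate. Infinitely many $J_n$ meet at most two of the $I_k$, and $\|\rho_n\cdot z\|\geq1/2$ for those~$n$. So $\mz$ is well defined and $\mz\leq\fb$.

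Now let $\{z^i\}_{i<\mz}$ witness the definition of~$\mz$. The set
$$
	L_i:=\{(z^*(z^i_n))_n:\ z^*\in B_{Z_i^*}\}\sub c_0
$$
is bounded and pointwise compact, hence weakly compact. The factorization theorem of~\cite{DFJP} provides a reflexive space $X_i$, an injective operator $T_i:X_i\to c_0$ with $\|T_i\|\leq1$, and $c_i>0$ such that $c_iL_i\sub T_i(B_{X_i})$. As $T_i^*$ has dense range, $X_i$ is separable. Moreover,
$$
	\|T_i^*\rho_n\|\geq c_i\|\rho_n\cdot z^i\|\quad\mbox{for all }\rho\in\PP\mbox{ and }n\in\N,
$$
and $\mu(X_i^*,X_i)$ is the norm topology. Thus the functionals $(T_i^*e_n^*)_{i<\mz}$ witness that $X:=(\bigoplus_{i<\mz}X_i)_{\ell^1}$ fails property~(K). Theorem~\ref{theo:main} yields $\fk\leq\mz$; in particular, $\mz$ is uncountable. By Fact~\ref{fact:basic}(iii), the integer multiples of the unit balls of the finite subsums strongly generate~$X$. So $SG(X)\leq\mz$, and (iii) will follow from~(i).

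A $w^*$-null sequence of functionals, restricted to a weakly compact set~$G$, is bounded and pointwise null, so it is weakly null in~$C(G)$. Hence (i) follows from the definition of $\mz$ and Fact~\ref{fact:basic}(ii). For~(ii), fix a $w^*$-null sequence in the dual of the sum. Each SWCG summand contributes countably many weakly null sequences in the way just described, and each Grothendieck summand contributes one weakly null sequence in its dual. Apply the definition of $\mz$ to all these sequences and use Fact~\ref{fact:basic}.
\end{proof}

None of the inequalities in Theorem~\ref{theo:mz} can be reversed in ZFC:

\begin{theo}\label{theo:models}
Each of the following statements is consistent relative to ZFC:
\begin{enumerate}
\item[(a)] $\omega_1=\fp<\fk=\fc$.
\item[(b)] $\omega_1=\fk<\mz=\fc$.
\item[(c)] $\omega_1=\mz<\fh=\addM=\fb=\fc=\omega_2$.
\end{enumerate}
In (a) and (b) the continuum can be arbitrarily large.
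\end{theo}

For (a) we adapt the use of a Suslin tree to separate $\fp$ from~$\fh$, see Farah~\cite{Fa}.

\begin{proof}[Proof of Theorem~\ref{theo:models}(a)]
Start with a model in which $\fp=\fc>\omega_1$ and there is a normal Suslin tree~$S$. By theorems of Roitman and Shelah, it suffices to add one Cohen real to a model of Martin's Axiom with $\fc>\omega_1$ (see \cite[Section~3.3]{BJ}). Forcing with $S$ preserves cardinals and adds no reals, so it changes neither $\PP$ nor~$\fc$. It forces $\fp=\omega_1$~\cite{Fa}.

Let $\dot\cF_\alpha$, $\alpha<\kappa$, be names for admissible sets, where $\kappa<\fc$. In the ground model, each set
$$
	D_{\alpha,s}:=\{\rho\in\PP:\ \mbox{some extension of }s\mbox{ forces }\rho\in\dot\cF_\alpha^\perp\}
	\qquad(\alpha<\kappa,\ s\in S)
$$
is dense and open. There are fewer than $\fp$ of them, so Lemma~\ref{lem:HLO} gives a common element~$\rho$. For each $\alpha$, the conditions forcing $\rho\in\dot\cF_\alpha^\perp$ are dense in~$S$. Hence $\rho\in\bigcap_\alpha\cF_\alpha^\perp$ in the extension, and $\fk=\fc$ there.
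\end{proof}

The model for (b) is of the kind in which Mildenberger and Shelah~\cite{MS} separated the splitting number from its analogue for matrix summability. As in their work, we choose the averages in the ground model.

\begin{proof}[Proof of Theorem~\ref{theo:models}(b)]
Let $V$ satisfy Martin's Axiom and $\fc>\omega_1$. Let $\lambda$ be the usual probability on $2^\N$ and $\nu$ the product probability on $\Omega:=(2^\N)^{\omega_1}$. Force with the measure algebra of~$\nu$, and let $(r_\alpha)_{\alpha<\omega_1}$ be the generic sequence. Cardinals and $\fc$ are preserved, and each interval partition of the extension is dominated by one from~$V$. Every real belongs to some $V_\alpha:=V[(r_\beta)_{\beta<\alpha}]$ with $\alpha<\omega_1$, and $r_\alpha$ is random over~$V_\alpha$.

{\sc Step 1.} {\em $\mz=\fc$ in the extension.} Consider $\kappa<\fc$ names for weakly null sequences. By the universality of $C[0,1]$, rescaling and norm null perturbations, we may assume that all terms belong to the countable set $A$ of rational polynomials in $B_{C[0,1]}$. Give $A$ the discrete topology. In $V$, the names are represented by measurable maps $g^\xi=(g_i^\xi)_i:\Omega\to A^\N$, $\xi<\kappa$.

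The set $N\sub A^\N$ of pointwise null sequences is coanalytic, and $g^\xi\in N$ almost everywhere. Otherwise there would be a compact set $C\sub A^\N\setminus N$ with $\nu(g^\xi\in C)>0$. The statement $C\cap N=\emptyset$ is $\mathbf{\Pi}^1_2$ and hence absolute, so the condition $\{g^\xi\in C\}$ would force that the $\xi$th sequence is not weakly null.

Each functional on the Bochner space $L^1(\nu,C[0,1])$ is represented by a bounded $w^*$-measurable function with values in $C[0,1]^*$ (see \cite[Section~1.5]{CM}). By dominated convergence, $(g^\xi_i)_i$ is weakly null in that space. Since $\mz=\fc$ in~$V$, there is $\rho\in\PP\cap V$ such that $\int\|\rho_n\cdot g^\xi\|\,d\nu\to0$ for all~$\xi$. Choose $h_\xi\in\N^\N$ such that this integral is at most $2^{-j}$ for $n\geq h_\xi(j)$. As $\kappa<\fb$, some strictly increasing $h$ eventually dominates every~$h_\xi$. Then
$$
	\sum_j\int\|\rho_{h(j)}\cdot g^\xi\|\,d\nu<\infty\quad\mbox{for all }\xi<\kappa.
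$$
Thus $\|\rho_{h(j)}\cdot g^\xi\|\to0$ almost everywhere for each~$\xi$, and $(\rho_{h(j)})_j$ is forced to make all the given sequences norm null.

{\sc Step 2.} Work in $V$. Call a sequence $b=(b_k)$ of clopen subsets of $2^\N$ {\em small} if $\lambda(b_k)\to0$. {\em Given fewer than $\fc$ small sequences $b^\eta$, there is a small sequence $c$ such that, for each~$\eta$, we have $b_k^\eta\sub c_k$ for all large~$k$.}

Indeed, since $\fb=\fc$, there is an interval partition $(I_j)$ such that, for each $\eta$ and all large~$j$, we have $\lambda(b_k^\eta)\leq4^{-j}$ for every $k\in I_j$. The additivity of the null ideal is~$\fc$, so by Bartoszy\'nski's characterization \cite[Section~2.3]{BJ} the following holds: given fewer than $\fc$ functions from $\N$ into a countable set, there are sets $S_j$ with $|S_j|\leq2^j$ such that each of these functions $\varphi$ satisfies $\varphi(j)\in S_j$ for all large~$j$. Apply this to the functions $j\mapsto(b_k^\eta)_{k\in I_j}$. Keep in $S_j$ only the $I_j$-indexed tuples of clopen sets of measure at most~$4^{-j}$. For $k\in I_j$, let $c_k$ be the union of their $k$th entries. Then $\lambda(c_k)\leq2^{-j}$, and $c$ is as required.

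{\sc Step 3.} {\em $\fk=\omega_1$ in the extension.} In $V$, list all interval partitions as $\Pi_\xi$, $\xi<\fc$. Let $(O_m)$ list the basic cylinders of $2^\N$ without repetitions. This sequence is small, and each point belongs to infinitely many~$O_m$. We define small sequences $b^\xi$ by recursion. Let $c^\xi$ be given by Step~2 for $\{b^\eta:\eta<\xi\}$. Choose intervals $J^\xi_1<J^\xi_2<\dots$ of $\Pi_\xi$ such that $\lambda(c_k^\xi)\leq2^{-m}$ for $k\in J_m^\xi$. Put
$$
	b_k^\xi:=O_m\setminus c_k^\xi\quad\mbox{for }k\in J_m^\xi,
$$
and $b_k^\xi:=\emptyset$ if $k$ is in none of these intervals.

In the extension, let $f^{\xi,\alpha}$ be the test whose $m$th term is the characteristic function of $\{k\in J_m^\xi:r_\alpha\in b_k^\xi\}$. If $\eta<\xi$, then $b^\eta_k\cap b^\xi_k=\emptyset$ for all large~$k$. By Lemma~\ref{lem:AD}, the set $\cF_\alpha:=\{f^{\xi,\alpha}:\xi<\fc\}$ is admissible for each $\alpha<\omega_1$.

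Take any $\rho\in\PP$, and $\alpha<\omega_1$ with $\rho\in V_\alpha$. There is $\xi$ such that almost every interval of $\Pi_\xi$ contains the support of a term of~$\rho$. In $V_\alpha$, choose $n_m$ with $\supp\rho_{n_m}\sub J_m^\xi$ for all large~$m$, and put
$$
	\psi_m(r):=\rho_{n_m}(\{k:r\in c_k^\xi\}).
$$
Then $\int\psi_m\,d\lambda\leq2^{-m}$, so $\psi_m\to0$ almost everywhere. As $r_\alpha$ is random over $V_\alpha$, we get $\psi_m(r_\alpha)\to0$. For the infinitely many large $m$ with $r_\alpha\in O_m$ we have
$$
	\langle\rho_{n_m},f_m^{\xi,\alpha}\rangle=1-\psi_m(r_\alpha).
$$
Hence $\rho\notin\cF_\alpha^\perp$. This proves that $\bigcap_{\alpha<\omega_1}\cF_\alpha^\perp=\emptyset$.
\end{proof}

For (c) we use a finite support iteration of Laver forcings guided by a diamond sequence. This method and the accompanying rank arguments are taken from \cite{BD,Br,BH}. Our task is to find a property which keeps $\mz$ small and survives the iteration.

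By a {\em compact family} we mean a non-empty family $\cK$ of finite subsets of~$\N$, closed under subsets, such that no infinite set has all its finite subsets in~$\cK$. Such a family is compact as a subset of~$2^\N$. The last requirement says that a tree is well-founded, so it is absolute. If $\cK,\cK',\cK_1,\cK_2,\dots$ are compact families, then so are
\begin{align*}
	\cK\sqcup\cK'&:=\{F\cup F':\ F\in\cK,\ F'\in\cK'\},\\
	\nabla_j\cK_j&:=\{F:\ F\in\cK_j\mbox{ and }F\sub[j,\infty)\mbox{ for some }j\}.
\end{align*}
For $a\in\ell^1$, put
$$
	d(a,\cK):=\inf_{F\in\cK}\sum_{i\notin F}|a(i)|.
$$

From now on $V$ is a model of GCH and $\cH$ is the set of all compact families in~$V$, so that $|\cH|=\omega_1$. We consider the following statement in ccc extensions of~$V$:
\begin{enumerate}
\item[($\star$)] For every $w^*$-null sequence $(a_n)$ in $\ell^1$ there is $\cK\in\cH$ such that $\liminf_nd(a_n,\cK)=0$.
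\end{enumerate}
The function $d(\cdot,\cK)$ is homogeneous and $1$-Lipschitz. Hence it is enough to check ($\star$) for {\em special} sequences, meaning that each $a_n$ is a finitely supported rational vector in $B_{\ell^1}$ with $\supp a_n\sub[n,\infty)$. Note that ($\star$) holds in~$V$: the subsets of the supports of the terms of a special sequence form a compact family.

A free ultrafilter $\cU$ on $\N$ will be called {\em good} if, for every bounded sequence $(a_n)$ in $\ell^1$ whose coordinatewise limit along $\cU$ is~$0$, there is $\cK\in\cH$ with $\lim_{\cU}d(a_n,\cK)=0$.

\begin{lem}\label{lem:good}
Suppose that CH and ($\star$) hold in a ccc extension of~$V$. In that model, given dense sets $\cD_\xi\sub[\N]^\omega$, $\xi<\omega_1$, there is a good ultrafilter meeting each~$\cD_\xi$.
\end{lem}
\begin{proof}
For a bounded sequence $(a_n)$ in~$\ell^1$, consider the infinite sets along which either $(a_n)$ converges coordinatewise to a non-zero vector, or $d(a_n,\cK)\to0$ for some $\cK\in\cH$. By ($\star$), they form a dense set. For each $B\sub\N$, the infinite sets contained in $B$ or disjoint from $B$ also form a dense set. Together with the $\cD_\xi$, these are $\omega_1$ dense sets. A $\sub^*$-decreasing $\omega_1$-sequence meeting all of them generates, with the cofinite sets, the required ultrafilter.
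\end{proof}

The forcing $\mathbb{L}(\cU)$ consists of the trees $p\sub\N^{<\omega}$ having a stem such that $\{m:t\cat m\in p\}\in\cU$ for every $t\in p$ extending the stem. It is ordered by inclusion. Conditions with the same stem are closed under finite intersections, so $\mathbb{L}(\cU)$ is $\sigma$-centered. Its generic real is dominating, and the range of this real is almost contained in every member of~$\cU$.

\begin{lem}\label{lem:Laver}
Suppose that ($\star$) holds and $\cU$ is a good ultrafilter in a ccc extension $M$ of~$V$. Then $\mathbb{L}(\cU)$ forces ($\star$) over~$M$.
\end{lem}
\begin{proof}
Work in $M$ and let $(\dot a_n)$ be a name for a special sequence.

{\sc Step 1.} For $n\in\N$ and $s\in\N^{<\omega}$, put $\mathrm{rk}_n(s):=0$ if some condition with stem $s$ decides~$\dot a_n$. Otherwise, $\mathrm{rk}_n(s)$ is defined recursively as the least countable ordinal $\alpha$ for which $\{m:\mathrm{rk}_n(s\cat m)<\alpha\}\in\cU$. Every $s$ receives a rank. Indeed, if $s$ has no rank, then $s\cat m$ has no rank for $\cU$-almost all~$m$. So there is a condition with stem $s$ in which no node extending $s$ has a rank. But the stem of a stronger condition deciding $\dot a_n$ has rank~$0$.

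We define $a_n^s\in B_{\ell^1}$, supported in $[n,\infty)$, by recursion on $\mathrm{rk}_n(s)$. If the rank is~$0$, then $a_n^s$ is the value of $\dot a_n$ decided by a condition with stem~$s$; this value is unique. Otherwise $a_n^s$ is the coordinatewise limit of $a_n^{s\cat m}$ along~$\cU$.

There is a single $\cK\in\cH$ such that
\begin{align}
	\lim_{m\to\cU}d(a_n^{s\cat m}-a_n^s,\cK)&=0\quad\mbox{whenever }\mathrm{rk}_n(s)>0,\label{eqn:increments}\\
	\liminf_{n}d(a_n^s,\cK)&=0\quad\mbox{for every }s.\label{eqn:roots}
\end{align}
To see this, list the countably many sequences in~\eqref{eqn:increments} as $(c_m^l)_m$, $l\in\N$, and put $c_m:=\sum_l2^{-l}|c_m^l|$. The sequence $(c_m)$ is bounded and tends to $0$ coordinatewise along~$\cU$. Since $d(c_m^l,\cK)\leq2^ld(c_m,\cK)$, goodness of $\cU$ gives a family satisfying~\eqref{eqn:increments}. In the same way, ($\star$) gives a family satisfying~\eqref{eqn:roots}. Let $\cK$ be the union of the two.

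{\sc Step 2.} We now iterate $\cK$ in the manner of the generalized Schreier families of~\cite{AA}. In $V$, put $\cK_0:=\{\emptyset\}$ and, for $0<\alpha<\omega_1$,
$$
	\cK_\alpha:=\cK\sqcup\nabla_j\cK_{\beta_j},
$$
where $(\beta_j)_{j\in\N}$ lists the ordinals below $\alpha$, possibly with repetitions. All these families belong to~$\cH$. For each $\beta<\alpha$ there is $j(\beta,\alpha)\in\N$ such that
\begin{equation}\label{eqn:union}
	F\cup F'\in\cK_\alpha\quad\mbox{whenever }F\in\cK,\ F'\in\cK_\beta\mbox{ and }F'\sub[j(\beta,\alpha),\infty).
\end{equation}

{\em We claim that, given a condition $p$ with stem~$s$, numbers $n,N\in\N$ and $\epsilon>0$, there are $t\in p$ extending $s$ and $H\in\cK_{\mathrm{rk}_n(s)}$ such that}
$$
	\mathrm{rk}_n(t)=0,\qquad H\sub[N,\infty),\qquad\sum_{i\notin H}|a_n^t(i)-a_n^s(i)|<\epsilon.
$$
We use induction on $\alpha:=\mathrm{rk}_n(s)$. If $\alpha=0$, take $t=s$ and $H=\emptyset$. If $\alpha>0$, then by~\eqref{eqn:increments} there are $m\in\N$ and $F\in\cK$ such that $s\cat m\in p$, $\beta:=\mathrm{rk}_n(s\cat m)<\alpha$ and
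$$
	\sum_{i\notin F}|a_n^{s\cat m}(i)-a_n^s(i)|<\frac{\epsilon}{2}.
$$
We can also require $F\sub[N,\infty)$, because the differences tend to $0$ coordinatewise along $\cU$ and $\cK$ is closed under subsets. Apply the inductive hypothesis to the restriction of $p$ to the stem $s\cat m$, with $\max\{N,j(\beta,\alpha)\}$ and $\epsilon/2$. We obtain a node $t$ and a set $F'\in\cK_\beta$. By~\eqref{eqn:union}, $t$ and $H:=F\cup F'$ prove the claim.

{\sc Step 3.} Fix $\alpha<\omega_1$ greater than all the ranks $\mathrm{rk}_n(s)$. Let $p$ be a condition with stem~$s$, and let $\epsilon>0$ and $n_0\in\N$. By~\eqref{eqn:roots}, there are $n\geq n_0$ and $F\in\cK$ with $\sum_{i\notin F}|a_n^s(i)|<\epsilon$. Take $t$ and $H$ as in the claim, with $N=j(\mathrm{rk}_n(s),\alpha)$. Then $F\cup H\in\cK_\alpha$, and so $d(a_n^t,\cK_\alpha)<2\epsilon$. Some extension of $p$ with stem $t$ forces $\dot a_n=a_n^t$. By density, it is forced that $\liminf_nd(\dot a_n,\cK_\alpha)=0$.
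\end{proof}

\begin{lem}\label{lem:limit}
Let $(\QQ_\alpha)_{\alpha\leq\delta}$ be a finite support iteration of ccc forcings in~$V$, where $\delta$ is a limit ordinal. If $\QQ_\alpha$ forces ($\star$) for every $\alpha<\delta$, then so does~$\QQ_\delta$.
\end{lem}
\begin{proof}
If $\delta$ has uncountable cofinality, every special sequence appears at an earlier stage. Otherwise, let $(\delta_j)$ increase to $\delta$ and let $(\dot a_n)$ be a $\QQ_\delta$-name for a special sequence. In the extension by $\QQ_{\delta_j}$, choose a decreasing sequence of conditions in the quotient forcing whose $n$th term decides $\dot a_n$, say as~$a_n^j$. Then $(a_n^j)_n$ is special, so there is a $\QQ_{\delta_j}$-name for a member of $\cH$ witnessing ($\star$) for it. By the ccc, the possible values of all these names can be listed in $V$ as $(\cK_l)_{l\in\N}$. Put $\cK:=\nabla_l\cK_l\in\cH$. Since $d(a_n^j,\cK)\leq d(a_n^j,\cK_l)$ for $n\geq l$, each $\QQ_{\delta_j}$ forces $\liminf_nd(a_n^j,\cK)=0$.

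Suppose that a condition $q$ forces $d(\dot a_n,\cK)\geq\epsilon$ for all $n\geq n_0$, where $\epsilon>0$. Then $q\in\QQ_{\delta_j}$ for some~$j$, and $q$ forces $d(a_n^j,\cK)\geq\epsilon$ for all $n\geq n_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:models}(c)]
Assume that $V$ also satisfies $\diamondsuit(S)$, where $S$ is the set of ordinals below $\omega_2$ of cofinality~$\omega_1$; for instance, $V=L$. We define a finite support iteration $(\QQ_\delta)_{\delta\leq\omega_2}$ whose iterands have the form $\mathbb{L}(\dot\cU_\delta)$, with $\dot\cU_\delta$ a name for a good ultrafilter. For $\delta<\omega_2$, the forcing $\QQ_\delta$ is ccc and has a dense subset of size at most~$\omega_1$, so it preserves CH. By Lemmas \ref{lem:Laver} and~\ref{lem:limit}, ($\star$) holds at every stage, including the last one. Thus Lemma~\ref{lem:good} allows the construction to continue. If the diamond sequence at $\delta\in S$ codes a $\QQ_\delta$-name for an $\omega_1$-sequence of dense subsets of $[\N]^\omega$, we choose $\dot\cU_\delta$ to meet all of them.

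In the final model $\fc=\omega_2$. Dominating reals and Cohen reals are added cofinally often, so $\addM=\fb=\omega_2$. To compute $\fh$, let $\dot\cD_\xi$, $\xi<\omega_1$, be names for dense open subsets of $[\N]^\omega$. Code them by the set of triples $(\xi,q,\dot A)$ such that $\dot A$ is a nice name for a subset of $\N$ and $q$ forces $\dot A\in\dot\cD_\xi$. For each $\xi$ and each nice name for an infinite set, choose a nice name forced to be a subset of it lying in~$\dot\cD_\xi$. Each nice name belongs to a stage below $\omega_2$, and each such stage has only $\omega_1$ nice names. Hence, for all $\delta\in S$ in some club, the nice $\QQ_\delta$-names are closed under these choices. For those $\delta$, the triples belonging to stage $\delta$ define dense subsets of $[\N]^\omega$ in the intermediate model, contained in the respective sets~$\cD_\xi$. The diamond sequence guesses these triples at one such~$\delta$. The range of the Laver real added at that stage then belongs to every~$\cD_\xi$. Therefore $\fh=\omega_2$.

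Finally, for $\cK\in\cH$ define $z_i^{\cK}\in C(\cK)$ by $z_i^{\cK}(F):=1$ if $i\in F$ and $z_i^{\cK}(F):=0$ otherwise. The sequence $z^{\cK}$ is bounded and pointwise null, hence weakly null. For each $\rho\in\PP$,
$$
	\|\rho_n\cdot z^{\cK}\|=\sup_{F\in\cK}\rho_n(F)=1-d(\rho_n,\cK).
$$
By ($\star$), there is $\cK\in\cH$ for which the upper limit of these norms is~$1$. Since $|\cH|=\omega_1$, we conclude that $\mz=\omega_1$.
\end{proof}

Three questions are left open. The first is suggested by the model in Theorem~\ref{theo:models}(c), where $\fk<\fh$.

\begin{problem}
Is $\fk\leq\fh$ provable in ZFC?
\end{problem}

\begin{problem}
Does the value of $\fk$ change if arbitrary dense open subsets of $\PP$ are allowed in its definition, in place of those of the form $\cF^\perp$?
\end{problem}

The summands used for optimality in Theorem~\ref{theo:main} come from a non-separable construction. For separable summands, Theorems \ref{theo:main} and~\ref{theo:mz} only place the optimal cardinal between $\fk$ and~$\mz$.

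\begin{problem}
How many separable Banach spaces with property~(K) are needed to form an $\ell^1$-sum without it?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AA} D.~E. Alspach and S.~A. Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992), 1--44.

\bibitem{AR} A.~Avil\'es and J.~Rodr\'iguez, \emph{Convex combinations of weak$^*$-convergent sequences and the Mackey topology}, Mediterr. J. Math. \textbf{13} (2016). Numbering refers to arXiv:1601.05825.

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: on the structure of the real line}, A K Peters, 1995.

\bibitem{BD} J.~E. Baumgartner and P.~Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic \textbf{50} (1985), 94--101.

\bibitem{Bl} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of set theory, Springer, 2010, pp.~395--489.

\bibitem{BP} J.~Bourgain and G.~Pisier, \emph{A construction of $\mathcal{L}_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat. \textbf{14} (1983), 109--123.

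\bibitem{Br} J.~Brendle, \emph{Van Douwen's diagram for dense sets of rationals}, Ann. Pure Appl. Logic \textbf{143} (2006), 54--69.

\bibitem{BH} J.~Brendle and M.~Hru\v s\'ak, \emph{Countable Fr\'echet Boolean groups: an independence result}, J. Symbolic Logic \textbf{74} (2009), 1061--1068.

\bibitem{CM} P.~Cembranos and J.~Mendoza, \emph{Banach spaces of vector-valued functions}, Lecture Notes in Math., vol.~1676, Springer, 1997.

\bibitem{CKR} D.~Chen, T.~Kania and Y.~Ruan, \emph{Quantifying properties $(K)$ and $(\mu^s)$}, arXiv:2102.00857.

\bibitem{DFJP} W.~J. Davis, T.~Figiel, W.~B. Johnson and A.~Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{Fa} I.~Farah, \emph{OCA and towers in $\mathcal{P}(\N)/\mathrm{fin}$}, Comment. Math. Univ. Carolin. \textbf{37} (1996), 861--866.

\bibitem{FJP} T.~Figiel, W.~B. Johnson and A.~Pe\l czy\'nski, \emph{Some approximation properties of Banach spaces and Banach lattices}, Israel J. Math. \textbf{183} (2011), 199--231.

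\bibitem{FP} R.~Frankiewicz and G.~Plebanek, \emph{Convex combinations and weak$^*$ null sequences}, Bull. Polish Acad. Sci. Math. \textbf{45} (1997), 221--225.

\bibitem{HLO} R.~Haydon, M.~Levy and E.~Odell, \emph{On sequences without weak$^*$ convergent convex block subsequences}, Proc. Amer. Math. Soc. \textbf{100} (1987), 94--98.

\bibitem{KP} N.~J. Kalton and A.~Pe\l czy\'nski, \emph{Kernels of surjections from $\mathcal{L}_1$-spaces with an application to Sidon sets}, Math. Ann. \textbf{309} (1997), 135--158.

\bibitem{KK} T.~Kania and J.~K\k{a}kol, \emph{Kwapie\'n's property (K) in Lipschitz-free spaces}, arXiv:2610.36194.

\bibitem{MS} H.~Mildenberger and S.~Shelah, \emph{The splitting number can be smaller than the matrix chaos number}, Fund. Math. \textbf{171} (2002), 167--176.

\bibitem{R1} J.~Rodr\'iguez, \emph{Open problems in Banach spaces and measure theory}, arXiv:1607.07787.

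\bibitem{R2} J.~Rodr\'iguez, \emph{Ces\`aro convergent sequences in the Mackey topology}, arXiv:1812.10079.

\bibitem{SW} G.~Schl\"uchtermann and R.~F. Wheeler, \emph{On strongly WCG Banach spaces}, Math. Z. \textbf{199} (1988), 387--398.

\end{thebibliography}

\end{document}
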